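# Sharp normal approximation for inversions and descents of multiset permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random permutation of a multiset with $n$ elements, of which $m$ differ from the most frequent one. Conger and Viswanath proved normal approximations with error $O(n^{-1/2})$ for its numbers of inversions and descents when $m/n$ is bounded below. We determine the exact order of the error for all multisets. It is $1/m$ for inversions. It is $\min(1,\sqrt n/m)$ for the joint law of descents and inversions, measured over convex sets. We also prove the local limit conjecture of Canfield, Janson and Zeilberger, and give an approximation with small relative error that extends to the extreme tails. It follows that, for large $m$, the coefficients of a $q$-multinomial are log-concave except for a bounded number at each end.

## 1. Introduction

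Let $w=w_1\cdots w_n$ be a uniformly random permutation of the multiset $\{1^{n_1},\dots,h^{n_h}\}$, where $h\ge2$ and all $n_a\ge1$. Put
$$I=\#\{i<j:w_i>w_j\},\qquad D=\#\{i:w_i>w_{i+1}\},\qquad m=n-\max_a n_a .$$
Let $\hat I,\hat D$ be these variables standardized to mean 0 and variance 1. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and put $d_{\rm Kol}(W)=\sup_x|P(W\le x)-\Phi(x)|$.

The positive constants $c,C$, and those implied by $O$ and $\asymp$, are absolute unless a subscript shows a dependence. They never depend on $h$ or on the multiplicities.

Let $Q_k$ be the number of words with $k$ inversions. MacMahon [M] showed that
$$Q(z)=\sum_kQ_kz^k=\frac{\prod_{j\le n}(1-z^j)}{\prod_a\prod_{j\le n_a}(1-z^j)}. \tag{1.1}$$
Let $e_2,e_3$ be the elementary symmetric functions of the $n_a$. Then $Q_k=Q_{e_2-k}$, so $I$ is symmetric about $\mu=e_2/2$. With $\sigma^2=\operatorname{Var}I$, we have (see [CJZ, §§1, 3])
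$$12\sigma^2=\sum_{j\le n}j^2-\sum_a\sum_{j\le n_a}j^2=(n+1)e_2-e_3\asymp n^2m,\qquad \frac{nm}2\le e_2\le nm. \tag{1.2}$$
By (1.1), the fourth cumulant of $\hat I$ is
$$\gamma=-\frac1{120\,\sigma^4}\Big(\sum_{j\le n}j^4-\sum_a\sum_{j\le n_a}j^4\Big).$$

### Previous results

**Rates.** Conger and Viswanath [CV] proved that $d_{\rm Kol}(\hat I)$ and $d_{\rm Kol}(\hat D)$ are at most $C(\alpha)/\sqrt n$ when $\max n_a\le\alpha n$ with $\alpha<1$.

General Berry–Esseen bounds for generating polynomials with all zeros on the unit circle, such as (1.1), appear in [HST, RT]. The symmetric binomial law shows that no bound in terms of $\gamma$ for that whole class can beat $|\gamma|^{1/2}$, which here has order $m^{-1/2}$. Edgeworth expansions are classical for ordinary permutations, where $I$ is an independent sum, and for two-sample rank statistics, which include the case $h=2$ [BZ].

For descents alone, the optimal rate follows from Simion's real-rootedness theorem [S]; we recall this in Lemma 8. For the pair $(\hat D,\hat I)$, Fang and Röllin [FR] obtained the rate $n^{-1/2}$ for ordinary permutations.

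**Local limits.** Canfield, Janson and Zeilberger [CJZ] showed that $\hat I$ is asymptotically normal exactly when $m\to\infty$; see [D] for earlier work. They conjectured that, uniformly over all multisets and integers $k$,
$$\sigma P(I=k)=\varphi\big((k-\mu)/\sigma\big)+O(1/m). \tag{1.3}$$
They proved this when $\max n_a\le Ce^{cm}$.

**Tails and log-concavity.** Melczer, Panova and Pemantle [MPP] found the asymptotics of $Q_k$ for $h=2$, $n_1\asymp n_2$ and $k\asymp n^2$. Thäle and Tuchel [TT] obtained precise large deviations when $n^{-1}\sum n_a^2$ converges. Log-concavity near the mean was obtained, under restrictions, in [CJZ], where the proper range was left open. Ono [O] treated log-concavity and Jensen polynomials in the window $|k-\mu|\le C\sigma$, for fixed $h$ and proportions $n_a/n$ bounded away from 0.

### New results

**Theorem 1 (inversions).** For all multisets,
$$d_{\rm Kol}(\hat I)\asymp 1/m .$$
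More precisely, $|\gamma|\asymp1/m$ and
$$d_{\rm Kol}(\hat I)=c_*|\gamma|+O(m^{-3/2}),\qquad c_*=\tfrac1{24}\max_x|x^3-3x|\,\varphi(x)=0.0229\ldots \tag{1.4}$$
For every integer $k$, with $x=(k-\mu)/\sigma$ and $y=(k+\frac12-\mu)/\sigma$,
$$\sigma P(I=k)=\varphi(x)\Big(1+\frac\gamma{24}(x^4-6x^2+3)\Big)+O(m^{-2}), \tag{1.5}$$
$$P(I\le k)=\Phi(y)-\frac\gamma{24}(y^3-3y)\varphi(y)+O(m^{-2}). \tag{1.6}$$

Thus, under the hypothesis of [CV], the true error for inversions has order $1/n$. Formula (1.5) proves conjecture (1.3) and gives the next term.

**Theorem 2 (joint law).** Let $Z_1,Z_2$ be independent standard normal variables. For all multisets,
$$\sup_{\mathcal C\subset\mathbb R^2\text{ convex}}\big|P((\hat D,\hat I)\in\mathcal C)-P((Z_1,Z_2)\in\mathcal C)\big|\asymp\min\Big(1,\frac{\sqrt n}m\Big). \tag{1.7}$$
Moreover,
$$E\sup_x\big|P(\hat I\le x\mid D)-\Phi(x)\big|\le C/\sqrt m. \tag{1.8}$$

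By (1.8), the two statistics are asymptotically independent whenever $m\to\infty$, even if $D$ is not asymptotically normal.

For $0<q\le1$, let $X$ have the tilted law $P(X=k)=Q_kq^k/Q(q)$, with mean $\mu_q$ and variance $\sigma_q^2$. As $q$ increases from 0 to 1, $\mu_q$ increases continuously from $0$ to $e_2/2$.

**Theorem 3 (relative error).** There is an absolute constant $K$ with the following property. Let $m\ge K$ and $K\le k\le e_2/2$, and choose $q$ with $\mu_q=k$. Then, with $\epsilon=m^{-1}+k^{-1/2}$,
$$Q_k=\frac{Q(q)\,q^{-k}}{\sqrt{2\pi}\,\sigma_q}\,(1+O(\epsilon)),\qquad \frac{Q_{k-1}Q_{k+1}}{Q_k^2}=1-\frac{1+O(\epsilon)}{\sigma_q^2}.$$

**Corollary 4 (log-concavity).** There are an absolute constant $K$ and constants $K_d$, $d\ge1$, such that the following hold.

1. If $m\ge K$ and $K\le k\le e_2-K$, then $Q_k^2>Q_{k-1}Q_{k+1}$.
2. If $h=2$ and $n_1,n_2\ge K$, then $Q_k^2\ge Q_{k-1}Q_{k+1}$ for $26\le k\le n_1n_2-26$. This fails at $k=25$.
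3. If $m\ge K_d$ and $K_d\le k\le e_2-K_d$, then the Jensen polynomial $\sum_{j=0}^d\binom djQ_{k+j}z^j$ has $d$ distinct real zeros.

A lower bound on $m$ is necessary, since for $h=m=2$ the coefficients begin $1,1,2,2,3,3,\dots$. We do not compute $K$ or the implied constants.

Theorems 1 and 3 rest on a bound for Gaussian polynomials that is uniform on the whole unit disc (§2). The corresponding bound in [CJZ] is $e^{-cm}$, which does not improve as $n$ grows. Theorem 2 rests on a reshuffling of the word that preserves $D$ (§5).

## 2. A bound for Gaussian polynomials

In §§2–4 we write $q=e^{-s}\in(0,1]$ and $[j]=1+q+\dots+q^{j-1}$. Put $J=\lceil1/s\rceil$, with $J=\infty$ if $s=0$. The ratio $[j]/j$ is nonincreasing, and
$$e^{-1}\min(j,J)\le[j]\le2\min(j,J). \tag{2.1}$$
For integers $T\ge1$ and $|\theta|\le\pi$,
$$\sum_{j=1}^T\sin^2(j\theta/2)\ge cT\min(1,T^2\theta^2). \tag{2.2}$$
Indeed, if $T|\theta|\le\pi$, then $|\sin(j\theta/2)|\ge j|\theta|/\pi$. Otherwise $\sum_{j\le T}\cos j\theta\le 1/(2|\sin(\theta/2)|)\le T/2$.

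Let $B_{N,b}(z)=\prod_{j=1}^b(1-z^{N+j})/(1-z^j)$ be the Gaussian polynomial.

**Proposition 5.** Let $1\le b\le N$ and $|\theta|\le\pi$, and put $y=[N]\min(|\theta|,1/[b])$. Then
$$R_b:=\frac{|B_{N,b}(qe^{\mathrm i\theta})|}{B_{N,b}(q)}\le(1+cqy^2)^{-[b]/4}.$$

*Proof.* Let $K_0\ge2$ be an absolute constant, to be chosen in Case 1.

**Case 1: $bs\ge K_0$.** Here $N\ge b\ge J$. Put $\delta=\min(1,J|\theta|)$ and $S=\sinh^{-2}(Js/2)$. By (2.1), $y\le C\delta$. Since $1\le Js\le1+s$, we have $q\le S\le4$. Define
$$\psi_j=\log\frac{|1-q^je^{\mathrm ij\theta}|^2}{(1-q^j)^2}=\log\Big(1+\frac{\sin^2(j\theta/2)}{\sinh^2(js/2)}\Big)\ge0 .$$
Then
$$-2\log R_b\ge\sum_{j\le J}\psi_j-\sum_{j>b}\psi_j .$$
For $j\le J$ we have $\psi_j\ge\frac S5\sin^2(j\theta/2)$. By (2.2), the first sum is at least $cSJ\delta^2$.

For $j>b$, the inequality $\sinh(js/2)\ge e^{(j-J)s/2}\sinh(Js/2)$ gives
$$\psi_j\le S\delta^2(j/J)^2e^{-(j-J)s}.$$
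Here $(j-J)s$ is at least $K_0-1$ and also at least $(j-J)/J$. So the second sum is at most
$$S\delta^2e^{-(K_0-1)/2}\sum_{j\ge J}(j/J)^2e^{-(j-J)/(2J)}\le Ce^{-K_0/2}SJ\delta^2 .$$
Fix $K_0$ large. Then $-\log R_b\ge cSJ\delta^2\ge c'q[b]y^2$, which implies the claim.

**Case 2: $bs<K_0$.** Now $q\ge q^b\ge e^{-K_0}$. Put
$$p(z)=1+z+\dots+z^N,\qquad \xi=\frac{|p(qe^{\mathrm i\theta})|}{p(q)},\qquad \rho=\frac{[b]}{[N+b]},\qquad Y=\max(1,y).$$
We first show that, for an absolute $c_0\in(0,1]$,
$$\rho\le(1+c_0Y)^{-1},\qquad \xi\le(1+c_0y^2)^{-1/2}. \tag{2.3}$$
The first bound holds because $1/\rho=1+q^b[N]/[b]$ and $[N]/[b]\ge Y$.

For the second, let $T=\min(N,J)$, so that $p(q)\asymp[N]\asymp T$ and $q^T\ge c$. We have
$$1-\xi^2=\frac2{p(q)^2}\sum_{0\le i,j\le N}q^{i+j}\sin^2\frac{(i-j)\theta}2 .$$
Among the pairs with $i,j\le T$, each difference $1,\dots,\lceil T/2\rceil$ occurs at least $T/2$ times. Hence (2.2) gives $1-\xi^2\ge c\min(1,T^2\theta^2)$. Summing the geometric series also gives $\xi\le C/(T|\theta|)$. Together these imply $\xi^2\le(1+cT^2\theta^2)^{-1}$, which proves (2.3).

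The polynomial $B_{N,j}(z)$ is the complete symmetric function of degree $j$ in $1,z,\dots,z^N$. Newton's identity therefore gives
$$jB_{N,j}(z)=\sum_{r=1}^jp(z^r)B_{N,j-r}(z).$$
For $1\le j\le b$ it follows that
$$R_j\le\beta_1\xi R_{j-1}+\sum_{r=2}^j\beta_rR_{j-r},\qquad \beta_r=\frac{p(q^r)B_{N,j-r}(q)}{jB_{N,j}(q)},\qquad\sum_{r=1}^j\beta_r=1. \tag{2.4}$$
Since $[N+i]/[i]=1+q^i[N]/[i]$ decreases in $i$, we have
$$\frac{\beta_{r+1}}{\beta_r}\le\frac{[j-r]}{[N+j-r]}\le\rho .$$
Thus $\beta_r\le\beta_1\rho^{r-1}$.

Let $\Lambda=(1+\varepsilon^2y^2)^{1/4}$, where $0<\varepsilon\le c_0/2$. We claim that, for a small absolute $\varepsilon$,
$$\sum_{r\ge2}\rho^{r-1}(\Lambda^r-1)\le1-\xi\Lambda. \tag{2.5}$$
By (2.3), the right side is at least $1-(1+c_0y^2)^{-1/4}\ge cy^2/Y^2$. For the left side, note that
$$\rho\Lambda\le\frac{1+c_0Y/2}{1+c_0Y}\le\frac{1+c_0/2}{1+c_0}<1,\qquad \Lambda^2-1\le\frac{\varepsilon y^2}Y,$$
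and that $\Lambda^r-1\le r\Lambda^{r-2}(\Lambda^2-1)$ for $r\ge2$. So the left side is at most
$$\rho(\Lambda^2-1)\sum_{r\ge2}r(\rho\Lambda)^{r-2}\le C\varepsilon y^2/Y^2 .$$
This proves (2.5) for small $\varepsilon$.

Finally, we show by induction that $R_j\le\Lambda^{-j}$ for $j\le b$. We have $R_0=1$, and (2.4) and (2.5) give
$$\Lambda^jR_j\le1-\beta_1(1-\xi\Lambda)+\sum_{r=2}^j\beta_r(\Lambda^r-1)\le1 .$$
Since $b\ge[b]$ and $q\le1$, the proposition follows. ∎

## 3. The tilted law

The polynomial $Q$ is symmetric in the multiplicities, so in §§3–4 we assume $n_1\ge\dots\ge n_h$. As in [CJZ], we use the factorization
$$Q=\prod_{a=2}^hB_{N_a,n_a},\qquad N_a=n_1+\dots+n_{a-1}\ge n_a. \tag{3.1}$$
Define
$$L=[n],\qquad M=q\sum_{a\ge2}[n_a],\qquad f(t)=Ee^{\mathrm it(X-\mu_q)/\sigma_q}.$$
For $q=1$ we have $L=n$ and $M=m$. The next lemma shows that $X$ behaves like a sum of $M$ terms of size $L$.

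**Lemma 6.**

(i) On a disc $|z|\le c/L$, the function $\log Ee^{zX}$ is analytic and is $O(M)$.

(ii) We have $\sigma_q^2\asymp ML^2$. If $\mu_q\ge1$, then $M\ge c\min(m,\sqrt{\mu_q})$.

(iii) If $r\ge1$ and $M\ge4r$, then $|f(t)|\le C_r(1+|t|)^{-r}$ for $|t|\le\pi\sigma_q$.

*Proof.* (i) Suppose first that $ns\le1$, so that $L\asymp n$ and $M\asymp m$. By (3.1), $Ee^{zX}$ is a product of $m$ ratios of moment generating functions of truncated geometric variables with values in $[0,n]$. For $|z|\le1/(4n)$, each of these functions is within $1/2$ of 1. The claim follows.

Suppose next that $ns>1$, so that $L\asymp J$. Then
$$Ee^{zX}=\prod_{a\ge2}\prod_{j\le n_a}\frac{1-u_{N_a+j}}{1-u_j},\qquad u_j=\frac{e^{jz}-1}{e^{js}-1}.$$
For $|z|\le1/(2J)\le s/2$ we have $|u_j|\le1/2$ and
$$|u_j|\le e^{j/(2J)-js}\le e\,q\,e^{-j/(2J)}.$$
So the logarithm is analytic, and its modulus is at most $Cq\sum_{a\ge2}\min(n_a,J)\le CM$.

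Before proving (ii) and (iii), we bound the characteristic function. Let $\mathcal A=\{a\ge2:N_a+n_a\ge n/2\}$, a final segment of $\{2,\dots,h\}$. For $a\in\mathcal A$ we have $N_a\ge n/4$, and so $[N_a]\ge L/4$.

The sum $\sum_{a\in\mathcal A}n_a$ equals $m$ if $2\in\mathcal A$ and exceeds $n/2$ otherwise. In both cases it is at least $m/2$. Since $[n_a]/n_a$ is nondecreasing in $a$, it follows that $q\sum_{a\in\mathcal A}[n_a]\ge M/2$.

Apply Proposition 5 to the factors with $a\in\mathcal A$, bound the other factors by 1, and use $1+qu\ge(1+u)^q$. With $\ell=[n_2]$, this gives
$$|Ee^{\mathrm i\theta X}|\le\big(1+cL^2\min(\theta^2,\ell^{-2})\big)^{-M/8}\qquad(|\theta|\le\pi). \tag{3.2}$$

(ii) Letting $\theta\to0$ in (3.2) gives $\sigma_q^2\ge cML^2$. Part (i) and Cauchy's estimates give $\sigma_q^2\le CML^2$ and $\mu_q\le CML$.

Now let $\mu_q\ge1$. If $q\le1/2$, then $L\le2$, so $M\ge c\mu_q\ge c\sqrt{\mu_q}$. If $q>1/2$, then $M\ge[m]/2\ge c\min(m,J)$. In that case either $M\ge cm$, or $L\le2J\le CM$ and hence $\mu_q\le CM^2$.

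(iii) Put $\theta=t/\sigma_q$. If $|\theta|\le1/\ell$, then (3.2), Bernoulli's inequality and (ii) give
$$|f(t)|\le\Big(1+\frac{cML^2\theta^2}{4r}\Big)^{-r/2}\le C_r(1+|t|)^{-r}.$$
If $|\theta|>1/\ell$, we use $\ell\le L$ and $\ell\le1+M$ to get
$$|f(t)|\le(cL^2/\ell^2)^{-r/2}(1+c)^{r/2-M/8}\le C_r\,\sigma_q^{-r}M^{3r/2}(1+c)^{-M/8}\le C_r\sigma_q^{-r}.$$
This suffices because $|t|\le\pi\sigma_q$ and $|f|\le1$. ∎

**Remark.** If $q=1$ and $n_1\ge n/2$, then $\mathcal A=\{2,\dots,h\}$. We may then replace $M/8$ by $m/4$ in (3.2), and (iii) needs only $m\ge2r$. Only finitely many multisets have both $n_1<n/2$ and $m<4r$. Hence $|Ee^{\mathrm i\theta I}|\le C_r|\sigma\theta|^{-r}$ for $0<|\theta|\le\pi$ whenever $m\ge2r$. The case $r=3$ is a second conjecture from [CJZ, §4].

**Lemma 7.** For each $r\ge1$ there is $M_r$ such that, if $M\ge M_r$ and $|t|\le\pi\sigma_q$, then
$$f(t)=e^{-t^2/2}\big(1+\lambda(\mathrm it)^3/6\big)+O_r\big(M^{-1}(1+|t|)^{-r}\big). \tag{3.3}$$
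Here $\lambda=O(M^{-1/2})$ is the third cumulant of $X/\sigma_q$. If also $q=1$, then
$$f(t)=e^{-t^2/2}\big(1+\gamma t^4/24\big)+O_r\big(m^{-2}|t|(1+|t|)^{-r}\big). \tag{3.4}$$

*Proof.* By Lemma 6(i), (ii) and Cauchy's estimates, the coefficient of $t^j$ in $\log f(t)$ has modulus at most $CM(C/\sqrt M)^j$. So for large $M$ and $|t|\le M^{1/6}$,
$$\log f(t)=-t^2/2+\lambda(\mathrm it)^3/6+O(t^4/M).$$
If $q=1$, the odd cumulants vanish by symmetry, and
$$\log f(t)=-t^2/2+\gamma t^4/24+O(t^6/m^2),\qquad\gamma=O(1/m).$$
In both formulas the terms after $-t^2/2$ are bounded. Exponentiating gives the stated main terms, with errors $O(M^{-1}(t^4+t^6)e^{-t^2/2})$ and $O(m^{-2}(t^6+t^8)e^{-t^2/2})$ respectively.

For $|t|>M^{1/6}$, Lemma 6(iii) with exponent $r+12$ gives $|f(t)|\le C_rM^{-2}(1+|t|)^{-r}$. The Gaussian main terms satisfy the same bound. ∎

## 4. Proofs of the results on inversions

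All integrals in this section are over $|t|\le\pi\sigma_q$. Since $\sigma_q^2\ge cM$, extending the integrals of the Gaussian main terms to $\mathbb R$ causes an error that is exponentially small in $M$.

**Proof of Theorem 1.** Take $q=1$. We have
$$-120\sigma^4\gamma=\sum_{a\ge2}\sum_{j\le n_a}\big((N_a+j)^4-j^4\big).$$
This is at most $mn^4$. The terms with $a\in\mathcal A$ show that it is at least $(m/2)(n/4)^4$. So $|\gamma|\asymp1/m$ by (1.2).

Suppose first that $m\ge m_0$, a large absolute constant. Inserting (3.4) into
$$\sigma P(I=k)=\frac1{2\pi}\int f(t)e^{-\mathrm itx}\,dt$$
gives (1.5).

For $u\in\mathbb Z+\frac12$, the Dirichlet kernel satisfies
$$\frac1{2\pi}\int_{-\pi}^\pi\frac{\sin u\theta}{2\sin(\theta/2)}\,d\theta=\tfrac12\operatorname{sgn}u .$$
Take $u=k+\frac12-I$ and average. The symmetry of $I$ gives
$$P(I\le k)=\frac12+\frac1{2\pi}\int f(t)\,\frac{\sin ty}{2\sigma\sin(t/(2\sigma))}\,dt .$$
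The denominator has modulus at least $2|t|/\pi$, so the error term in (3.4) contributes $O(m^{-2})$. In the main term, replacing the denominator by $t$ costs $O(\sigma^{-2})=O(m^{-3})$. What remains is $\Phi(y)+\frac\gamma{24}\Phi^{(4)}(y)$. This proves (1.6).

For real $v$, apply (1.6) with $k=\lfloor\mu+\sigma v\rfloor$. Then $|y-v|\le1/(2\sigma)=O(m^{-3/2})$, so uniformly in $v$,
$$P(\hat I\le v)-\Phi(v)=-\frac\gamma{24}(v^3-3v)\varphi(v)+O(m^{-3/2}).$$
This proves (1.4), and hence $d_{\rm Kol}(\hat I)\asymp1/m$ if $m_0$ is large enough.

Now suppose $m<m_0$. Then (1.4) and (1.6) are trivial. By (1.2), $|\hat I|\le C\sqrt{m_0}$, so $d_{\rm Kol}(\hat I)\ge c$.

For (1.5) it suffices to show that $P(I=k)\le m/n$. Set aside one copy of the letter 2, arrange the other letters at random, and insert that copy into a uniformly chosen one of the $n$ gaps. The other $m-1$ letters different from 1 divide the gaps into $m$ intervals. On each interval, $I$ is a strictly monotone function of the chosen gap. So at most $m$ gaps give $I=k$. ∎

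**Proof of Theorem 3.** By Lemma 6(ii), $1/M=O(\epsilon)$ and $\sigma_q^{-2}=O(1/M)$. In particular, Lemma 7 applies when $K$ is large. Put
$$P_j=\sqrt{2\pi}\,\sigma_q\,\frac{Q_{k+j}\,q^{k+j}}{Q(q)}=\frac1{\sqrt{2\pi}}\int f(t)e^{-\mathrm ijt/\sigma_q}\,dt. \tag{4.1}$$
Insert (3.3) with $r=6$. Odd integrands contribute nothing, so $P_0=1+O(1/M)$. This is the first assertion. In the same way,
$$\frac{P_1+P_{-1}}2-P_0=\frac1{\sqrt{2\pi}}\int f(t)\Big(\cos\frac t{\sigma_q}-1\Big)dt=-\frac{1+O(1/M)}{2\sigma_q^2},$$
$$\frac{P_1-P_{-1}}2=\frac{-\mathrm i}{\sqrt{2\pi}}\int f(t)\sin\frac t{\sigma_q}\,dt=O\Big(\frac1{\sigma_q\sqrt M}\Big).$$
Therefore
$$P_1P_{-1}=\Big(\frac{P_1+P_{-1}}2\Big)^2-\Big(\frac{P_1-P_{-1}}2\Big)^2=P_0^2-\frac{1+O(1/M)}{\sigma_q^2}.$$
Since $P_1P_{-1}/P_0^2=Q_{k+1}Q_{k-1}/Q_k^2$, the second assertion follows. ∎

**Proof of Corollary 4.** Part 1 follows from Theorem 3 and symmetry, after enlarging $K$. We may assume $K\ge26$.

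For part 2, recall that $Q_j$ counts the partitions of $j$ inside an $n_1\times n_2$ rectangle. For $j\le K$ this is the number of all partitions of $j$. The partition numbers are log-concave at every $k\ge26$ [N, DP], which covers the indices not covered by part 1. At $k=25$ we have $1958^2<1575\cdot2436$.

For part 3 we use convergence to Hermite polynomials, an idea from [GORZ]. Let $k\le e_2/2$ and fix a real $y$. By (4.1),
$$\sigma_q^d\sum_{j=0}^d\binom djP_j\Big(\frac y{\sigma_q}-1\Big)^j=\frac1{\sqrt{2\pi}}\int f(t)\Big(\sigma_q(1-e^{-\mathrm it/\sigma_q})+ye^{-\mathrm it/\sigma_q}\Big)^d\,dt .$$
The expression raised to the power $d$ is $y+\mathrm it+O((t^2+|yt|)/\sigma_q)$. By (3.3) with $r=2d+2$, the right side is $H_d(y)+O_{d,y}(M^{-1/2})$. Here $H_d(y)=E(y+\mathrm iZ_1)^d$ is the Hermite polynomial, which has $d$ simple real zeros.

Fix $d+1$ points at which $H_d$ alternates in sign. For large $M$, the left side also alternates at these points, so it has $d$ distinct real zeros. Up to a positive factor, it is the Jensen polynomial evaluated at $z=q(y/\sigma_q-1)$.

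For $k>e_2/2$, the Jensen polynomial is the reversal of the one with index $e_2-k-d$. Enlarging $K_d$ completes the proof. ∎

## 5. Descents and the joint law

In this section the multiplicities are in their original order.

### 5.1 Descents alone

**Lemma 8.** We have $\tau^2:=\operatorname{Var}D\asymp m^2/n$ and $d_{\rm Kol}(\hat D)\asymp\min(1,\sqrt n/m)$.

*Proof.* MacMahon's identity [M] states that
$$\sum_{k\ge0}z^k\prod_a\binom{n_a+k}{n_a}=(1-z)^{-n-1}\sum_wz^{D(w)}.$$
It yields the polynomial identity
$$\prod_a\prod_{j\le n_a}(k+j)=E\prod_{j\le n}(k+j-D).$$
Comparing coefficients of $k^{n-1}$ gives $ED=e_2/n$. Comparing coefficients of $k^{n-2}$ gives $12\sigma^2=n(n-1)\tau^2+(n+1)e_2-e_2^2/n$. By (1.2),
$$\tau^2=\frac{e_2^2-ne_3}{n^2(n-1)}.$$
Newton's inequality gives $ne_3\le\frac23e_2^2$, so $\tau^2\asymp m^2/n$.

Simion [S] proved that $\sum_wz^{D(w)}$ has only real zeros. As in Harper [H], $D$ is therefore distributed as a sum of independent Bernoulli variables. The Berry–Esseen theorem gives $d_{\rm Kol}(\hat D)\le C/\tau$.

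Conversely, Chebyshev's inequality shows that the integer-valued variable $D$ has an atom of mass at least $3/(4(4\tau+1))$. The distance $d_{\rm Kol}(\hat D)$ is at least half of this mass. ∎

### 5.2 Blocks

We now prove (1.8), for which we may assume $m\ge4$.

Fix a most frequent letter and give it weight $\omega=m/n$. Give every other letter weight $\omega=1$. The total weight of the word is at most $2m$, so $E\omega(w_i)\le2m/n$. For all letters $a,b$,
$$|\operatorname{sgn}(a-b)|\le\frac nm\,\omega(a)\omega(b). \tag{5.1}$$

Split the alphabet into an initial segment of *low* letters and a final segment of *high* letters, so that each class occupies at least $m/2$ positions. To see that this is possible, take a median letter $a$. The numbers of entries below $a$ and above $a$ are each at most $n/2$, and their sum is at least $m$. Use the larger of these two groups as one class.

Cut $w$ between positions $i$ and $i+1$ whenever $w_i$ is high and $w_{i+1}$ is low. Call the pieces *blocks*. Within a block, all low letters precede all high letters. The first and last blocks are *end blocks*, and the others are *interior*.

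Let $\omega_u$ be the total weight of block $u$, and let $\Omega_k$ be the weight of the block containing position $k$. Put $\Omega=\Omega_1+\Omega_n$ and $S_p=\sum_u\omega_u^p$.

**Lemma 9.** For all positions $i,k$ we have $E(\Omega_k^4\mid w_i)\le C$. Consequently,
$$E\Omega^2\le C,\qquad ES_3\le Cm,\qquad ES_2^2\le Cm^2 .$$

*Proof.* Condition on $w_i$. Any $r$ given positions other than $i$ are all low with probability at most
$$\Big(1-\frac{m/2-1}{n-1}\Big)^r\le e^{-rm/(4n)}.$$
The same bound holds for the probability that they are all high.

Let $l=\lceil n/m\rceil$. For integers $t\ge0$, let $G_t$ be the set of positions within distance $tl$ of $k$. Let $\mathcal E_t$ be the event that the block of $k$ is not contained in $G_t$.

On $\mathcal E_t$, this block contains the $tl$ positions immediately to one side of $k$. Among these, either the first $\lfloor tl/2\rfloor$ are all low or the last $\lfloor tl/2\rfloor$ are all high. Hence $P(\mathcal E_t\mid w_i)\le Ce^{-t/8}$.

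The total weight $\omega(G_{t+1})$ is at most $C(t+1)$ plus the number of letters of weight 1 in $G_{t+1}\setminus\{i\}$. That number is hypergeometric with mean $O(t+1)$, and its factorial moments are at most the corresponding powers of its mean. So $E(\omega(G_{t+1})^8\mid w_i)\le C(t+1)^8$. Since
$$\Omega_k^4\le1+\sum_{t\ge0}\omega(G_{t+1})^4\,\mathbf 1_{\mathcal E_t},$$
the first claim follows from the Cauchy–Schwarz inequality.

For the consequences, use $S_3=\sum_i\omega(w_i)\Omega_i^2$ and $S_2^2\le S_1S_3\le2mS_3$. ∎

### 5.3 Reshuffling the blocks

Give the interior blocks independent labels $U_u$, uniform on $[-1,1]$. Sort these blocks by increasing label, leaving the end blocks in place, and call the resulting word $w'$.

Every interior block starts with a low letter and ends with a high letter. So $w'$ has the same blocks as $w$. Every cut is a descent, so $D(w')=D(w)$.

The words related by such rearrangements form equivalence classes, and $w'$ is uniform on the class of $w$. Hence $w'$ is a uniformly random word, and $(D(w),I(w'))$ has the law of $(D,I)$.

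Write $P_w$ and $E_w$ for probability and expectation given $w$. Put
$$T=2I(w')-e_2=\sum_{i<j}\operatorname{sgn}(w'_i-w'_j),\qquad \delta(w)=\sup_x|P_w(T\le2\sigma x)-\Phi(x)| .$$
By Jensen's inequality, (1.8) follows once we show that $E\delta\le C/\sqrt m$.

For blocks $u,v$, define
$$A_{uv}=\sum_{i\in u,\,j\in v}\operatorname{sgn}(w_i-w_j)=-A_{vu},\qquad g_u=\sum_{\text{all }v}A_{uv},\qquad d_u=\sum_{v\text{ end}}A_{uv}.$$
Since the multiset is fixed, $g_u$ depends only on the letters in block $u$. By (5.1),
$$|A_{uv}|\le\frac nm\,\omega_u\omega_v,\qquad|g_u|\le2n\,\omega_u. \tag{5.2}$$
Let $\sum'$ denote summation over interior blocks. Then
$$T=T_0+{\sum_{u<v}}'A_{uv}\operatorname{sgn}(U_v-U_u).$$
Here $T_0$ accounts for the pairs of positions that lie in one block or meet an end block. It depends only on $w$, and $|T_0|\le\frac nmS_2+2n\Omega$ by (5.1).

We use Hoeffding's decomposition. Put $\eta_{uv}=\operatorname{sgn}(U_v-U_u)-(U_v-U_u)$. Then $|\eta_{uv}|\le1$, and $\eta_{uv}$ has conditional mean zero given either label. We obtain $T=W+\Delta$, where
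$$W=-{\sum_u}'g_uU_u,\qquad \Delta=T_0+{\sum_u}'d_uU_u+{\sum_{u<v}}'A_{uv}\eta_{uv}.$$
Let $\Delta_u$ be $\Delta$ with all terms involving $U_u$ deleted. Given $w$, the terms of $\Delta$ are orthogonal. So (5.2) gives
$$E_w(\Delta-\Delta_u)^2\le2(n/m)^2\omega_u^2S_2,\qquad E_w\Delta^2\le T_0^2+2(n/m)^2S_2^2. \tag{5.3}$$
By Lemma 9, it follows that
$$E\Delta^2\le Cn^2. \tag{5.4}$$

**Lemma 10.** The conditional variance $V=E_wW^2=\frac13\sum'_ug_u^2$ satisfies $E|V-4\sigma^2|\le Cn^2\sqrt m$.

*Proof.* Since $ET^2=4\sigma^2$, the triangle inequality in $L^2$ and (5.4) give $|\sqrt{EV}-2\sigma|\le Cn$. So $|EV-4\sigma^2|\le Cn^2\sqrt m$.

Let $F(w)=\frac13\sum_{\text{all }u}g_u^2$. Then $E|F-V|\le2n^2E\Omega^2\le Cn^2$. It remains to show that $\operatorname{Var}F\le Cn^4m$.

Let $w^{ij}$ be $w$ with the letters in positions $i$ and $j$ exchanged. The spectral gap of the random transposition walk [DS] gives, for every function $F$,
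$$\operatorname{Var}F\le\frac1{2n}\sum_{i<j}E\big(F(w)-F(w^{ij})\big)^2. \tag{5.5}$$
Let $\mathcal N$ be the set of at most six positions within distance 1 of $i$ or $j$. The words $w$ and $w^{ij}$ have the same blocks disjoint from $\mathcal N$, with the same values of $g_u$. By (5.2),
$$|F(w)-F(w^{ij})|\le2n^2\,\mathbf 1_{\{w_i\ne w_j\}}\sum_{k\in\mathcal N}\big(\Omega_k(w)^2+\Omega_k(w^{ij})^2\big).$$
The word $w^{ij}$ is also uniform, and $\mathbf 1_{\{w_i\ne w_j\}}\le\omega(w_i)+\omega(w_j)$. Lemma 9 therefore bounds each expectation in (5.5) by $Cn^4\cdot m/n$. Hence $\operatorname{Var}F\le Cn^4m$. ∎

### 5.4 Proof of Theorem 2

We use the following consequence of Chen and Shao [CS, Theorem 2.1]. Let the $U_u$ be independent. Let $\xi_u$ be a centered function of $U_u$, with $\sum E\xi_u^2=1$. Let $\Gamma$ be a function of all the labels, and let $\Gamma_u$ be a function of the labels other than $U_u$. Then
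$$d_{\rm Kol}\Big(\sum_u\xi_u+\Gamma\Big)\le6.1\sum_uE|\xi_u|^3+\|\Gamma\|_2+\sum_u\|\xi_u\|_2\,\|\Gamma-\Gamma_u\|_2 .$$

Suppose $V\ge2\sigma^2$, and recall that $\sigma^2\asymp n^2m$. Apply this bound, conditionally on $w$, with $\xi_u=-g_uU_u/\sqrt V$, $\Gamma=\Delta/\sqrt V$ and $\Gamma_u=\Delta_u/\sqrt V$. Changing the normalization from $\sqrt V$ to $2\sigma$ costs at most $C|V/(4\sigma^2)-1|$. By (5.2) and (5.3),
$$\delta(w)\le C\left(\frac{S_3}{m^{3/2}}+\frac{(E_w\Delta^2)^{1/2}}{n\sqrt m}+\frac{S_2^{3/2}}{m^2}+\Big|\frac V{4\sigma^2}-1\Big|\right).$$
This also holds when $V<2\sigma^2$, because the last term then exceeds $1/2$.

By Lemma 9, (5.4) and Lemma 10, each of the four terms has expectation $O(m^{-1/2})$. This proves (1.8).

Now let $\mathcal C\subset\mathbb R^2$ be convex, and put $G(x)=P((x,Z_2)\in\mathcal C)$. The vertical sections of $\mathcal C$ are intervals, so (1.8) gives
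$$\big|P((\hat D,\hat I)\in\mathcal C)-EG(\hat D)\big|\le C/\sqrt m .$$
Marginals of log-concave functions are log-concave [P]. So $G$ is log-concave, and each set $\{G>t\}$ is an interval. Therefore
$$|EG(\hat D)-EG(Z_1)|\le\int_0^1\big|P(G(\hat D)>t)-P(G(Z_1)>t)\big|\,dt\le2d_{\rm Kol}(\hat D).$$
We have $EG(Z_1)=P((Z_1,Z_2)\in\mathcal C)$ and $m^{-1/2}\le\min(1,\sqrt n/m)$. The upper bound in (1.7) now follows from Lemma 8. The lower bound follows from the same lemma by taking $\mathcal C=(-\infty,x]\times\mathbb R$. ∎
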